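\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Infinitely many $s$-cobordism classes]{Infinitely many $s$-cobordism classes of simple homotopy equivalent, $h$-cobordant smooth 4-manifolds}
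\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite family of closed, smooth, orientable 4-manifolds which are simple homotopy equivalent and smoothly $h$-cobordant, but no two of which are topologically $s$-cobordant. This answers both parts of a question of Kasprowski--Powell--Ray, who had found finite families of topological 4-manifolds. We obtain infinite families in every dimension divisible by four.

The examples are ends of $h$-cobordisms with self-conjugate torsion, based on a manifold built from the product of a circle and a lens space. We distinguish them by signs of Reidemeister torsions with real coefficients. The torsions of the $h$-cobordisms come from the dihedral subgroups of a finitely presented metabelian group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

The $s$-cobordism theorem divides the construction of a homeomorphism between high-dimensional manifolds into two tasks: finding an $h$-cobordism, and making its Whitehead torsion vanish. The ends of an $h$-cobordism see only part of this torsion. If $(W;M,N)$ is an oriented $h$-cobordism with even dimensional ends and torsion $x\in\Wh(\pi_1(M))$, then the induced homotopy equivalence $N\to M$ has torsion $\ol{x}-x$. In particular,
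\[
\text{$s$-cobordant}\ \Longrightarrow\ \text{$h$-cobordant and simple homotopy equivalent}.
\]
This article is about the failure of the converse in dimension four.

Each condition on the right is, by itself, much weaker than $s$-cobordism. Let $L$ be a 3-dimensional lens space. Kwasik--Schultz \cite{KwS04} found infinitely many topological 4-manifolds simple homotopy equivalent to $S^1\times L$, and such manifolds can be chosen pairwise not $h$-cobordant \cite[Example~1.9]{KPR22}. For suitable $L$, Nagy--Nicholson--Powell \cite[Theorem~D]{NNP23} found infinitely many simple homotopy types of topological 4-manifolds $h$-cobordant to $S^1\times L$. Smooth 4-manifolds which are homotopy equivalent but not simple homotopy equivalent are given by \cite{KNV24,HU26} and, with finite fundamental group, by \cite{KN26}.

Less is known when both conditions are imposed. Kasprowski--Powell--Ray \cite[Theorem~1.10]{KPR22} constructed arbitrarily large finite collections of topological 4-manifolds which are simple homotopy equivalent and $h$-cobordant, but pairwise not $s$-cobordant. Their construction uses topological surgery. They then asked the following \cite[Question~1.11]{KPR22}.
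\begin{quote}
\emph{Is there a pair of smooth $4$-manifolds that are simple homotopy equivalent and $h$-cobordant, but not $s$-cobordant? If so, what is the largest possible cardinality of such a collection of $4$-manifolds?}
\end{quote}
They also asked for the strongest possible choice of categories for the cobordisms. In the other direction, Kupers--Powell \cite{KP26} have given conditions on a finite fundamental group under which an $h$-cobordism can be replaced by an $s$-cobordism. We answer the question as follows.

\begin{thmx}\label{thm:main}
There are closed, connected, orientable, smooth $4$-manifolds $M_1,M_2,\dots$ such that for all $i\neq j$:
\begin{enumerate}[\normalfont(a)]
\item there is a smooth $h$-cobordism between $M_i$ and $M_j$ whose induced homotopy equivalence is simple;
\item there is no topological $s$-cobordism between $M_i$ and $M_j$.
\end{enumerate}
\end{thmx}

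There are only countably many closed smooth manifolds, so the largest possible cardinality is $\aleph_0$. To our knowledge, no infinite collection of this kind was known even among topological 4-manifolds. The problem lies outside the scope of \cite{NNP23}, since our manifolds all represent the same point in each of the manifold sets studied there.

The difference between the $M_i$ disappears under several standard operations, but it survives taking a product with $\CP^2$.

\begin{thmx}\label{thm:products}
The manifolds in Theorem~\ref{thm:main} can be chosen so that the following hold.
\begin{enumerate}[\normalfont(a)]
\item The diffeomorphism types of $M_i\#(S^2\times S^2)$, $M_i\times S^1$ and $M_i\times S^2$ are independent of $i$.
\item For each $k\geq2$, the $4k$-manifolds $M_i\times\CP^{2k-2}$ are simple homotopy equivalent and smoothly $h$-cobordant, and they represent infinitely many homeomorphism types.
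\end{enumerate}
\end{thmx}

\subsection{An obstruction to $s$-cobordism}

For a group $G$, let $\cR(G)$ be the set of representations $\rho\colon G\to\SO(d)$, with $d$ any positive multiple of $4$, such that $\rho$ has finite image and $H_1(G;\rho)=0$. The group $\Aut(G)$ acts on $\cR(G)$ by precomposition. Since $\det\rho(\pm g)=1$ for $g\in G$, there is a homomorphism
\[
\sgn\colon\Wh(G)\to\{\pm1\}^{\cR(G)},\qquad \sgn(x)(\rho)=\text{the sign of }\det\rho(x).
\]
If a compact manifold $V$ with fundamental group $G$ has $H_*(V;\rho)=0$, we call it \emph{$\rho$-acyclic}. It then has a Reidemeister torsion $\Delta(V;\rho)\in\R^\times$, with no ambiguity of sign (see Section~\ref{ss:reidemeister}).

\begin{definition}
Let $M$ be a closed connected manifold with fundamental group $G$. A \emph{positive filling} of $M$ is a compact, connected, orientable manifold $V$ with $\partial V=M$ such that $\pi_1(M)\to\pi_1(V)$ is an isomorphism, and such that $V$ is $\rho$-acyclic with $\Delta(V;\rho)>0$ for every $\rho\in\cR(G)$.
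\end{definition}

\begin{thmx}\label{thm:obstruction}
Let $k\geq1$, and let $G$ be a group such that each $H_i(G;\Z_{(2)})$ is a finitely generated $\Z_{(2)}$-module. There is a finite subgroup $\Phi_k\leq\{\pm1\}^{\cR(G)}$ with the following property.

Let $M$ be a closed $4k$-manifold with fundamental group $G$ which has a positive filling. Let $(W;M,N)$ and $(W';M,N')$ be $h$-cobordisms with torsions $x$ and $x'$. If $N$ and $N'$ are topologically $s$-cobordant, then $\sgn(x+\theta_*x')\in\Phi_k$ for some $\theta\in\Aut(G)$.
\end{thmx}

\subsection{Smooth realisation of torsions}

The usual construction of an $h$-cobordism with prescribed torsion is not available over a smooth 4-manifold. It becomes available after adding copies of $S^2\times S^2$, but this destroys acyclicity. The next theorem provides one manifold which has a positive filling and carries all the smooth $h$-cobordisms that we need. Let $c$ be a generator of the cyclic group $C_{10}$.

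\begin{thmx}\label{thm:realisation}
Let $\Gamma=C_{10}\rtimes\Gamma'$, where $\Gamma'$ is finitely presented and each of its elements acts by $c\mapsto c^{\pm1}$. Let $Q$ be a group and let $U\in\Z Q$ be a unit whose class $[U]\in\Wh(Q)$ is self-conjugate. Then there is a closed smooth $4$-manifold $M$ with the following properties.
\begin{enumerate}[\normalfont(a)]
\item Its fundamental group has the form $G=\langle\Gamma,y_1,\dots,y_p\mid[y_i,c^{e_i}]=1\rangle$, where $e_i\in\{2,5\}$.
\item A representation $\rho\colon G\to\SO(d)$ with $4\mid d$ and finite image lies in $\cR(G)$ if and only if neither $\rho(c^2)$ nor $\rho(c^5)$ fixes a nonzero vector.
\item The manifold $M$ has a positive filling.
\item For every homomorphism $\varphi\colon Q\to\Gamma$ there is a smooth $h$-cobordism $(W_\varphi;M,M_\varphi)$ with torsion $\pm\varphi_*[U]\in\Wh(G)$. Moreover, $M_\varphi\#(S^2\times S^2)$ is diffeomorphic to $M\#(S^2\times S^2)$.
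\end{enumerate}
\end{thmx}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

The plan comes from Nagy--Nicholson--Powell \cite{NNP23}. They attach $h$-cobordisms to $S^1\times L$, with torsions ranging over an infinitely generated Whitehead group. They reduce the comparison of the ends to a question about orbits of automorphisms on a part of that group determined by the involution, and they show that there are infinitely many orbits.

Their argument uses the elements $x-\ol{x}$, which vanish in our situation. We use self-conjugate elements instead, and Theorem~\ref{thm:obstruction} gives the reduction to orbits. On self-conjugate elements, $\sgn$ factors through the Tate cohomology group $\wh H^0(C_2;\Wh(G))$, so this group has to be infinite. For $G=\pi_1(S^1\times L)$ it is finite, because the involution exchanges the two Nil summands responsible for infinite generation \cite[Section~5]{NNP23}. We therefore replace the Nil groups by infinitely many conjugacy classes of dihedral subgroups. Each of these subgroups supplies a self-conjugate unit whose determinant is negative in the irreducible representations of dimension two.

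From these units we form elements $x_n\in\Wh(G)$ such that $\sgn(x_n)$ is nontrivial, but is trivial on all representations whose image has order at most $n$. Automorphisms of $G$ preserve the order of the image of a representation. Hence the $\sgn(x_n)$ meet infinitely many orbits, even modulo a finite subgroup. Theorem~\ref{thm:realisation} realises all the $x_n$, up to sign, over the same smooth 4-manifold.

Several ingredients have older sources. Units of dihedral group rings with negative determinant were used by Rothaus \cite{Ro77} to show that certain group extensions are nontrivial. The computation behind Theorem~\ref{thm:obstruction} is a version of Milnor's duality theorem \cite{Mi62} which keeps track of signs; for related work on the sign and phase of torsion, see \cite{FT99,Fa00}. Killing commutators of relators by auxiliary generators is an idea of Metzler \cite{Me90}, and coprime orders are exploited in a similar spirit in \cite{HLM85}. Here the auxiliary generators and relations are chosen to preserve acyclicity. Our group $\Gamma$ is built from a group of Baumslag \cite{Ba72}.

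\subsection*{Organisation of the paper}
Part~\ref{p:general} contains the arguments which do not depend on the examples. Section~\ref{s:prelim} collects facts on torsion, Section~\ref{s:sign} proves Theorem~\ref{thm:obstruction}, and Section~\ref{s:circles} gives a way to build smooth $h$-cobordisms. In Part~\ref{p:examples} we prove Theorem~\ref{thm:realisation} (Section~\ref{s:manifold}), define the elements $x_n$ (Section~\ref{s:units}), and deduce Theorems~\ref{thm:main} and~\ref{thm:products} (Section~\ref{s:proofs}).

\subsection*{Conventions}
Manifolds are compact and orientable, and are topological unless they are said to be smooth. Group rings carry the involution $g\mapsto g^{-1}$. An $s$-cobordism is not required to respect given orientations or identifications of fundamental groups. We write $\Fix$ for the subspace fixed by a matrix or a group of matrices.

\part{General results}\label{p:general}

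This part develops the invariant which distinguishes our manifolds, and the handle construction which joins them.

\section{Preliminaries}\label{s:prelim}

Our references for torsion are \cite{Mi66,Co73}; see also \cite[Section~2]{NNP23}. Compact topological manifolds and manifold pairs have preferred simple homotopy types. These are compatible with smooth triangulations, products and gluing along boundary components, and Poincar\'e--Lefschetz duality is a simple chain equivalence \cite[Essay~III, \S\S4--5]{KS77}. The chain complex of a manifold will mean that of a finite CW model in the preferred simple homotopy type.

\subsection{Whitehead torsion}

The following consequences of the duality and product formulae are standard; see \cite[\S\S10--11]{Mi66} and \cite[(23.2)]{Co73}.

\begin{proposition}\label{prop:hcob}
Let $(W;M,N)$ be an $h$-cobordism with $\dim M$ even and torsion $x=\tau(W,M)$.
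\begin{enumerate}[\normalfont(a)]
\item The induced homotopy equivalence $N\to M$ has torsion $\ol{x}-x$.
\item The double $W\cup_N(-W)$ is an $h$-cobordism from $M$ to $M$ with torsion $x+\ol{x}$.
\item For a closed connected manifold $P$, the torsion of $W\times P$ is $\chi(P)$ times the image of $x$.
\end{enumerate}
\end{proposition}

\subsection{Reidemeister torsion}\label{ss:reidemeister}

Call a finite based complex of real vector spaces \emph{admissible} if the dimension of each term is divisible by $4$. If $C$ is admissible and acyclic, with chain contraction $h$, put
\[
\tau(C)=\det(\partial+h\colon C_{\mathrm{odd}}\to C_{\mathrm{even}})\in\R^\times.
\]
The torsion of a chain equivalence is the torsion of its mapping cone. By grouping basis vectors in fours, we can regard all matrices as matrices over the ring $\Mat_4(\R)$. Then $\tau(C)$ is the usual torsion in
\[
K_1(\Mat_4(\R))/\langle[-1]\rangle\cong\R^\times,
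\]
where the isomorphism holds because $\det(-I_4)=1$. The formal properties of torsion therefore hold for admissible complexes with no ambiguity of sign. In particular, torsion is invariant under chain homotopy, and is multiplicative under composition and in based short exact sequences. It is unchanged if we multiply the whole basis in some degree by $-1$.

Let $\rho\colon G\to\SO(d)$ with $4\mid d$, and let $(X,A)$ be a finite CW pair with a map $X\to BG$. Lifts of the cells and the standard basis of $\R^d$ make $C_*(X,A;\rho)$ an admissible complex. When it is acyclic, we denote its torsion by $\Delta(X,A;\rho)$, omitting $A$ if it is empty. This does not depend on the order, orientations or lifts of the cells, since $d$ is even and $\det\rho=1$.

\begin{lemma}\label{lem:formal}
Let $\rho$ be as above.
\begin{enumerate}[\normalfont(a)]
\item If $(X,A)$ and $(A,B)$ are $\rho$-acyclic, then so is $(X,B)$, and
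\[\Delta(X,B;\rho)=\Delta(X,A;\rho)\Delta(A,B;\rho).\]
\item If $A\to X$ is a homotopy equivalence with torsion $x$, then $\Delta(X,A;\rho)=\det\rho(x)^{\pm1}$.
\item If $X$ is $\rho$-acyclic, then so is $X\times\CP^{l}$, and $\Delta(X\times\CP^l;\rho)=\Delta(X;\rho)^{l+1}$.
\item If a manifold $V$ is $\rho$-acyclic, then so is $(V,\partial V)$, and $\Delta(V,\partial V;\rho)=\Delta(V;\rho)^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is multiplicativity and (b) is change of rings. For (c), filter $\CP^l$ by its $l+1$ even dimensional cells and use (a). For (d), duality gives a simple equivalence $C^{\dim V-*}(V;\rho)\to C_*(V,\partial V;\rho)$. As $\rho$ is orthogonal, the differentials of the domain are, up to sign, the transposes of those of $C_*(V;\rho)$.
\end{proof}

\section{The sign of the torsion in dimension $4k+1$}\label{s:sign}

We show that the sign of the torsion of a closed $(4k+1)$-manifold is a bordism invariant, and deduce Theorem~\ref{thm:obstruction}. The underlying fact is that a nonsingular skew-symmetric real matrix has positive determinant.

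\subsection{Self-dual complexes}

Fix an odd integer $m$, and write $\R[-2m]$ for the cochain complex with a single copy of $\R$ in degree $2m$. For a finite cochain complex $C$, define $C^\vee$ by $(C^\vee)^i=\Hom(C^{2m-i},\R)$. We give it the dual bases, and the differential for which evaluation $C^\vee\otimes C\to\R[-2m]$ is a chain map. A \emph{pairing} on $C$ is a chain map $\lambda\colon C\otimes C\to\R[-2m]$. Its adjoint $a\mapsto\lambda(a,-)$ is a chain map $C\to C^\vee$. We call $\lambda$ \emph{graded symmetric} if $\lambda=\lambda\circ T$, where $T(a\otimes b)=(-1)^{|a||b|}b\otimes a$.

\begin{lemma}\label{lem:algebra}
Let $C$ be an admissible cochain complex, and let $\lambda$ be a pairing on $C$ which induces a nonsingular graded symmetric pairing on cohomology. Then the adjoint $\psi\colon C\to C^\vee$ has positive torsion.
\end{lemma}

\begin{proof}
Let $b_i=\dim H^i(C)$ and let $r_i$ be the rank of the differential $C^i\to C^{i+1}$. Then $b_i=b_{2m-i}$, and
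\[
r_i+r_{i-1}+b_i=\dim C^i\equiv0\pmod4 .
\]
The sequence $r'_i=r_{2m-1-i}$ satisfies the same congruences, and both sequences vanish for $i\ll0$. Hence $r_i\equiv r_{2m-1-i}\pmod 4$ for all $i$.

We may add to $C$ a complex $\R^4\xrightarrow{\mathrm{id}}\R^4$ in any two adjacent degrees, and extend $\lambda$ by zero. This does not change $\tau(\psi)$, and it increases one of the $r_i$ by $4$. So we can assume that $r_i=r_{2m-1-i}$ for all $i$. A finite complex of vector spaces is determined up to isomorphism by the numbers $b_i$ and $r_i$. Thus there is an isomorphism of complexes, not necessarily preserving bases,
\[
C\cong H\oplus E\oplus E^\vee .
\]
Here $H$ has zero differential, and $E$ is the sum, over $i<m$, of $r_i$ copies of $\R\xrightarrow{\mathrm{id}}\R$ placed in degrees $i$ and $i+1$.

Define a pairing $\lambda'$ on $C$ as an orthogonal sum. On $H\cong H^*(C)$ use the pairing induced by $\lambda$. On $E\oplus E^\vee$ use $e+e\circ T$, where $e$ is evaluation on $E^\vee\otimes E$ and is zero on the other three summands. Then $\lambda'$ is graded symmetric, and its adjoint $\psi'$ is an isomorphism in every degree. The maps $\psi$ and $\psi'$ agree on cohomology. Since we work over a field, they are chain homotopic, and so $\tau(\psi)=\tau(\psi')$.

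Let $A_i$ be the matrix of $\lambda'\colon C^i\times C^{2m-i}\to\R$ in the given bases of $C$. Then $\tau(\psi')$ has the same sign as $\prod_i\det A_i$. We have $A_{2m-i}=(-1)^iA_i^{\mathsf T}$, and these matrices have even size, so $\det A_i\det A_{2m-i}>0$ for $i<m$. Finally, $A_m$ is nonsingular and skew-symmetric because $m$ is odd. Hence $\det A_m>0$.
\end{proof}

\subsection{Bordism invariance}

\begin{proposition}\label{prop:positive}
Let $Y$ be an oriented $(4k+2)$-manifold with a map to $BG$, and let $\rho\colon G\to\SO(d)$ with $4\mid d$. If $\partial Y$ is $\rho$-acyclic, then $\Delta(\partial Y;\rho)>0$.
\end{proposition}

\begin{proof}
Put $m=2k+1$ and $C=C^*(Y,\partial Y;\rho)$. A diagonal approximation, a fundamental cycle and the inner product on $\R^d$ define a pairing $\lambda(a,b)=\langle a\cup b,[Y]\rangle$ on $C$. The inner product also identifies $C^\vee$ with $C_{2m-*}(Y,\partial Y;\rho)$. Up to a sign in each degree, which has no effect on torsion, the adjoint of $\lambda$ is the composition
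\[
C^*(Y,\partial Y;\rho)\xrightarrow{\ \cap[Y]\ }C_{2m-*}(Y;\rho)\longrightarrow C_{2m-*}(Y,\partial Y;\rho).
\]
The first map is a simple equivalence. The second is surjective, and its kernel is the based acyclic complex $C_{2m-*}(\partial Y;\rho)$. So the adjoint is an equivalence with torsion $\Delta(\partial Y;\rho)^{\pm1}$. In particular, $\lambda$ is nonsingular on cohomology. It is graded symmetric on cohomology because the cup product is graded commutative and the inner product is symmetric. Now apply Lemma~\ref{lem:algebra}.
\end{proof}

Suppose that $Z$ is a closed oriented $(4k+1)$-manifold, with a map to $BG$, which is $\rho$-acyclic for every $\rho\in\cR(G)$. We allow $Z$ to be disconnected or empty. Let $\sgn(Z)\in\{\pm1\}^{\cR(G)}$ be the function sending $\rho$ to the sign of $\Delta(Z;\rho)$.

\begin{definition}
Let $\Phi_k\subseteq\{\pm1\}^{\cR(G)}$ be the set of all functions $\sgn(Z)$ obtained in this way.
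\end{definition}

\begin{corollary}\label{cor:finite}
If each $H_i(G;\Z_{(2)})$ is finitely generated over $\Z_{(2)}$, then $\Phi_k$ is a finite subgroup.
\end{corollary}

\begin{proof}
Let $\Omega$ be the oriented topological bordism group of $BG$ in dimension $4k+1$. Oriented topological bordism is a homology theory with finitely generated coefficient groups. This follows from topological transversality and the finiteness of the homotopy groups of $\mathrm{TOP}/\mathrm{O}$ \cite{KS77}, \cite[Chapter~9]{FQ90}. By the Atiyah--Hirzebruch spectral sequence, $\Omega\otimes\Z_{(2)}$ is a finitely generated $\Z_{(2)}$-module.

The classes which have a representative $Z$ as above form a subgroup $\Omega'\leq\Omega$. Torsion is multiplicative under disjoint union and does not depend on the orientation. So, by Proposition~\ref{prop:positive}, the rule $[Z]\mapsto\sgn(Z)$ is a well-defined homomorphism on $\Omega'$. Its image $\Phi_k$ is a quotient of $\Omega'/2\Omega'$. The latter group is finite, since $\Omega'\otimes\Z_{(2)}$ is a submodule of $\Omega\otimes\Z_{(2)}$ and is therefore finitely generated.
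\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $V$ be a positive filling of $M$. Using two copies of $V$, form $X=V\cup_MW$ and $X'=V\cup_MW'$. These have boundaries $N$ and $N'$, and we identify their fundamental groups with $G$ via $V$. By Lemma~\ref{lem:formal} (a) and (b), they are $\rho$-acyclic for all $\rho\in\cR(G)$, and their torsions have signs $\sgn(x)(\rho)$ and $\sgn(x')(\rho)$.

Let $(S;N,N')$ be a topological $s$-cobordism, and put
\[
Z=X\cup_NS\cup_{N'}X'.
\]
This closed $(4k+1)$-manifold is orientable, since the three pieces are orientable and $N$ and $N'$ are connected. By van Kampen's theorem, the inclusions of $X$ and $X'$ in $Z$ induce isomorphisms on fundamental groups. Identify $\pi_1(Z)$ with $G$ via $X$. The inclusion of $X'$ then induces some $\theta\in\Aut(G)$.

Let $\rho\in\cR(G)$, so that also $\rho\theta\in\cR(G)$. Apply Lemma~\ref{lem:formal} to $X\subseteq X\cup S\subseteq Z$. It shows that $Z$ is $\rho$-acyclic, with
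\[
\Delta(Z;\rho)=\Delta(X;\rho)\cdot\Delta(S,N;\rho)\cdot\Delta(X',N';\rho\theta)=\Delta(X;\rho)\cdot\Delta(X';\rho\theta)^{\pm1}.
\]
The middle factor is $1$ because $S$ is an $s$-cobordism. Since $\sgn(x')(\rho\theta)=\sgn(\theta_*x')(\rho)$, we obtain $\sgn(x+\theta_*x')=\sgn(Z)\in\Phi_k$. The group $\Phi_k$ is finite by Corollary~\ref{cor:finite}.
\end{proof}

\section{Smooth $h$-cobordisms from pairs of circles}\label{s:circles}

An embedded circle in a smooth spin 4-manifold has two normal framings up to homotopy. For exactly one of them, the spin structure extends over the trace of the surgery. We always use this framing, and we indicate surgeries by subscripts.

\begin{proposition}\label{prop:circles}
Let $Z$ be a closed, connected, smooth, spin $4$-manifold, and let $\alpha,\beta\subseteq Z$ be disjoint embedded circles with the same normal closure in $\pi_1(Z)$. Let $G$ be the quotient of $\pi_1(Z)$ by this normal closure. Suppose that
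\[
\beta=\prod_i\gamma_i\alpha^{\varepsilon_i}\gamma_i^{-1}\in\pi_1(Z),\qquad\varepsilon_i=\pm1,
\]
and that the image $u\in\Z G$ of $\sum_i\varepsilon_i\gamma_i$ is a unit with self-conjugate class $[u]\in\Wh(G)$. Then there is a smooth $h$-cobordism $(W;Z_\alpha,Z_\beta)$ with torsion $\pm[u]$. Moreover, $Z_\alpha\#(S^2\times S^2)$ and $Z_\beta\#(S^2\times S^2)$ are diffeomorphic.
\end{proposition}

\begin{proof}
The manifolds $Z_\alpha$, $Z_\beta$ and $Z_{\alpha\beta}$ all have fundamental group $G$. Let $S_\alpha=\{0\}\times S^2$ be the core sphere of the copy of $D^2\times S^2$ glued in by the surgery on $\alpha$.

Removing $\alpha$ does not change $\pi_1(Z)$. So the given expression for $\beta$ determines a singular disc in $Z_\alpha$ with boundary $\beta$. It consists of a singular planar surface in the exterior of $\alpha$, together with one disc $D^2\times\{\mathrm{pt}\}$ for each $i$. Its equivariant intersection number with $S_\alpha$ is $u$, up to the involution and multiplication by an element of $\pm G$.

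Make the disc generically immersed, with interior disjoint from $\beta$. Remove each double point by pushing one sheet along an arc in the other sheet and off its boundary. This is a homotopy of the disc in $Z_\alpha$, relative to its boundary. Since $\beta$ is disjoint from $S_\alpha$, the intersection number is unchanged. We obtain an embedded disc $D\subseteq Z_\alpha$ with boundary $\beta$.

The circle $\beta$ is unknotted in a 4-ball neighbourhood of $D$. Of its two framings, the one induced by $D$ gives a connected sum with $S^2\times S^2$, and the other gives a connected sum with the twisted $S^2$-bundle over $S^2$. As $Z_{\alpha\beta}$ is spin, the first case occurs. Thus
\[
Z_{\alpha\beta}\cong Z_\alpha\#(S^2\times S^2),
\]
where one factor is the belt sphere of the surgery on $\beta$. The other factor is a sphere $\Sigma$, formed from $D$ (less a collar) and a disc in the piece glued in along $\beta$. That piece misses $S_\alpha$, so $\Sigma$ and $D$ have the same intersection number with $S_\alpha$. Since $\alpha$ is null-homotopic in $Z_\beta$, we similarly have $Z_{\alpha\beta}\cong Z_\beta\#(S^2\times S^2)$. This proves the last assertion.

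The map exchanging the factors of $S^2\times S^2$ preserves orientation, so it can be isotoped to fix a ball. It therefore extends by the identity to a diffeomorphism of $Z_{\alpha\beta}$. Take the trace of the surgery on $\beta\subseteq Z_\alpha$, and reparametrise its upper end by this diffeomorphism. The result is a cobordism from $Z_\alpha$ to $Z_{\alpha\beta}$ with a single 2-handle, attached along a null-homotopic circle, whose belt sphere is $\Sigma$. Attach a 3-handle along $S_\alpha$ to undo the surgery on $\alpha$. This gives a smooth cobordism $(W;Z_\alpha,Z_\beta)$.

The inclusion $Z_\alpha\to W$ induces an isomorphism on fundamental groups. So does $Z_\beta\to W$, because $W$ is obtained from $Z_\beta\times[0,1]$ by attaching a 2-handle along the null-homotopic circle $\alpha$, and then a 3-handle. The handle complex $C_*(W,Z_\alpha;\Z G)$ has one generator in each of degrees $2$ and $3$. Its differential is the intersection number of $S_\alpha$ with $\Sigma$, which is a unit representing $[u]$. Hence $Z_\alpha\to W$ is a homotopy equivalence with torsion $\pm[u]$. By duality $H_*(W,Z_\beta;\Z G)=0$, so $W$ is an $h$-cobordism.
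\end{proof}

\part{The examples}\label{p:examples}

In this part we build the base manifold from $S^1\times L(10,1)$, choose the torsions, and apply the results of Part~\ref{p:general}.

\section{The proof of Theorem~\ref{thm:realisation}}\label{s:manifold}

Fix $\Gamma=C_{10}\rtimes\Gamma'$, $Q$ and $U$ as in Theorem~\ref{thm:realisation}. All manifolds in this section are smooth and spin. Whenever we attach a 1-handle, we choose an extension of the spin structure over it.

\subsection{A word associated to the unit}\label{ss:word}

Let $K$ be the kernel of the retraction $Q*\langle\alpha\rangle\to Q$, where $\langle\alpha\rangle$ is infinite cyclic. It is free on the conjugates of $\alpha$ by elements of $Q$, so $K/[K,K]$ is the free $\Z Q$-module on $\alpha$. Write $U=\sum_i\varepsilon_i\gamma_i$ with $\varepsilon_i=\pm1$ and $\gamma_i\in Q$, and put
\[
\beta=\prod_i\gamma_i\alpha^{\varepsilon_i}\gamma_i^{-1}\in K .
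\]
The class of $\beta$ is $U\alpha$, which generates the module $K/[K,K]$ since $U$ is a unit. We can therefore write
\begin{equation}\label{eq:commutators}
\alpha=\beta'\cdot[A_1,B_1]\cdots[A_l,B_l],
\end{equation}
where $\beta'$ lies in the normal closure of $\beta$, and $A_i,B_i\in K$. List the $3l$ elements $A_i$, $B_i$, $A_iB_i$ as $T_1,\dots,T_{3l}$. These choices depend only on $Q$ and $U$.

\subsection{The manifold and its filling}

Let $V_0=D^2\times L(10,1)$, so that $\pi_1(\partial V_0)=\langle z\rangle\times\langle c\rangle\cong\Z\times C_{10}$. We enlarge $V_0$ by repeating the following operation.

\begin{definition}
Let $V'$ be the 5-manifold constructed so far, let $e\in\{1,2,5\}$ and let $\gamma\in\pi_1(\partial V')$. The \emph{move $(e,\gamma)$} attaches a 1-handle to $V'$, giving a new generator $y$, and then attaches a 2-handle along a circle representing $yc^ey^{-1}\gamma^{-1}$.
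\end{definition}

A move adds the generator $y$ and the relation $yc^ey^{-1}=\gamma$ to the fundamental groups of both $V'$ and $\partial V'$. Choose a finite presentation
\[
\Gamma'=\langle z,\xi_1,\dots,\xi_a\mid w_1,\dots,w_b\rangle
\]
in which $w_1=z$ and $b\geq2$, and let $\xi_i$ act on $C_{10}$ by $c\mapsto c^{\omega_i}$. We perform three sets of moves.

\smallskip
\emph{Step 1.} For each $i\leq a$, perform the move $(1,c^{\omega_i})$, and call the new generator $\xi_i$. The boundary now has fundamental group $C_{10}\rtimes F$, where $F$ is free on $z,\xi_1,\dots,\xi_a$ and acts through $\Gamma'$. In particular, every $w_j$ commutes with $c$.

\smallskip
\emph{Step 2.} For each $j\leq b$, perform the moves $(2,w_jc^2)$ and $(5,w_jc^5)$. The first makes $w_jc^2$ conjugate to $c^2$, which forces $w_j^5=(w_jc^2)^5=1$. The second forces $w_j^2=1$ in the same way. Hence $w_j=1$, and the new relations reduce to $[y,c^2]=1$ and $[y',c^5]=1$ for the two new generators $y$ and $y'$. Let $P$ be the boundary after this step. Then $\pi_1(P)$ is an iterated HNN extension of $\Gamma$, and so it contains $\Gamma$.

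\smallskip
\emph{Step 3.} Perform the move $(5,c^5)$ a total of $3l$ times.

\smallskip
Let $V$ be the resulting 5-manifold, let $M=\partial V$, and let $G=\pi_1(M)$.

\begin{proof}[Proof of Theorem~\ref{thm:realisation} (a), (b) and (c)]
We have just seen that $G$ has the form stated in (a). Moreover, each of the values $2$ and $5$ occurs at least twice among the $e_i$. The group $\pi_1(V)$ is the quotient of $G$ by the normal closure of $z$. As $z=w_1$ is already trivial in $G$, the map $\pi_1(M)\to\pi_1(V)$ is an isomorphism.

Let $\rho\colon G\to\SO(d)$ have finite image, with $4\mid d$. Suppose first that $\rho(c^2)$ and $\rho(c^5)$ fix no nonzero vector. Then neither does $\rho(c)$. Recall that $\det(1-A)>0$ for every orthogonal matrix $A$ which does not have $1$ as an eigenvalue.

The cellular complex of $L(10,1)$ has differentials $c-1$, $1+c+\dots+c^9$ and $c-1$. Under $\rho$, the outer two become invertible and the middle one becomes zero. So $V_0$ is $\rho$-acyclic, with torsion $\det(1-\rho(c))^{\pm2}>0$. The relative chain complex of a move has one generator in each of degrees $1$ and $2$, and its differential is the Fox derivative
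\[
\frac{\partial}{\partial y}\bigl(yc^ey^{-1}\gamma^{-1}\bigr)=1-yc^ey^{-1}.
\]
This complex is also $\rho$-acyclic, with torsion $\det(1-\rho(c^e))^{\pm1}>0$. By Lemma~\ref{lem:formal}~(a), $V$ is $\rho$-acyclic and $\Delta(V;\rho)>0$. In particular $H_1(G;\rho)=H_1(V;\rho)=0$, so $\rho\in\cR(G)$.

Conversely, suppose that $H_1(G;\rho)=0$. The Mayer--Vietoris sequence
\[
H_1(G;\rho)\to\bigoplus_{i=1}^pH_0(\langle c^{e_i}\rangle;\rho)\to H_0(\Gamma;\rho)
\]
of the HNN extension shows that the second map is injective. For $e\in\{2,5\}$ we deduce that
\[
2\dim\Fix\rho(c^e)\leq\dim\Fix\rho(\Gamma)\leq\dim\Fix\rho(c^e),
\]
so $\Fix\rho(c^e)=0$. This proves (b). Together with the previous paragraph, it shows that $V$ is a positive filling, which proves (c).
\end{proof}

\subsection{The $h$-cobordisms}

\begin{proof}[Proof of Theorem~\ref{thm:realisation} (d)]
Put $g=c^5$. Let $P'=P\,\#\,3l(S^1\times S^3)$ be the result of attaching only the 1-handles of Step~3, and call the new generators $v_1,\dots,v_{3l}$. Then $M$ is obtained from $P'$ by surgery on circles representing the commutators $[v_j,g]$.

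Attach one more 1-handle to $P'$, with generator $\alpha$, and call the resulting 4-manifold $P''$. Given $\varphi\colon Q\to\Gamma$, we obtain a homomorphism
\[
Q*\langle\alpha\rangle\to\Gamma*\langle\alpha\rangle\to\pi_1(P'').
\]
We keep the names of Section~\ref{ss:word} for the images of the elements defined there. Choose disjoint embedded circles in $P''$ representing $\alpha$, $\beta$ and the elements
\[
q_j=v_jgv_j^{-1}(T_jg)^{-1},\qquad1\leq j\leq3l,
\]
where the circle $\alpha$ passes exactly once over the last 1-handle. Let $Z$ be the result of surgery on all the $q_j$.

In $\pi_1(Z)$, the element $T_jg$ is conjugate to $g$, and $g^2=1$. Hence $(T_jg)^2=1$, which says that $gT_jg^{-1}=T_j^{-1}$. Applying this to $A_i$, $B_i$ and $A_iB_i$ gives
\[
A_i^{-1}B_i^{-1}=gA_iB_ig^{-1}=B_i^{-1}A_i^{-1}.
\]
Thus all the commutators in \eqref{eq:commutators} are trivial in $\pi_1(Z)$, and $\alpha$ lies in the normal closure of $\beta$. By definition $\beta$ lies in the normal closure of $\alpha$, so the two normal closures agree.

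Next we identify $Z_\alpha$. The surgeries are along disjoint circles, so we may do the one on $\alpha$ first. Its 2-handle cancels the last 1-handle, and we recover $P'$ with its spin structure. Every $T_j$ becomes trivial, so the circles $q_j$ now represent $[v_j,g]\in\pi_1(P')$. Homotopic collections of disjoint circles in a 4-manifold are isotopic, and the framings are determined by the spin structure. Hence $Z_\alpha$ is diffeomorphic to $M$, compatibly with the maps from $\Gamma$ to their fundamental groups.

The element of $\Z G$ associated to our expression for $\beta$ is the unit $\varphi(U)$, whose class is self-conjugate. Proposition~\ref{prop:circles} now gives (d), with $M_\varphi=Z_\beta$.
\end{proof}

\section{Self-conjugate units and their signs}\label{s:units}

We now choose $\Gamma$, $Q$ and $U$, and compute the signs of the resulting torsions.

\subsection{A dihedral unit}

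\begin{lemma}\label{lem:unit}
Let $D_{10}=\langle r,s\mid r^5,\ s^2,\ srs=r^{-1}\rangle$, and let $u(r,s)=1+(1-r)s\in\Z D_{10}$.
\begin{enumerate}[\normalfont(a)]
\item The element $u(r,s)$ is a unit, and it is fixed by the involution.
\item If $\rho$ is a real representation of $D_{10}$ of dimension $d$, then $\det\rho(u(r,s))$ has sign $(-1)^\nu$, where $2\nu=d-\dim\Fix\rho(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $u(r,s)=1+s-rs$, and both $s$ and $rs$ have order two. So $u(r,s)$ is fixed by the involution. It is a unit because
\[
\bigl(1+(1-r)s\bigr)\bigl(1-(1-r)s\bigr)=r+r^{-1}-1
\quad\text{and}\quad
(r+r^{-1}-1)(r^2+r^{-2}-1)=1,
\]
and all the factors commute.

(b) In a 1-dimensional representation $r$ acts trivially, and hence so does $u(r,s)$. In the remaining irreducible representations, $r$ is a rotation of the plane through $\vartheta\in\{2\pi/5,4\pi/5\}$, and $s$ is a reflection. There $(1-r)s$ has trace $0$ and determinant $2\cos\vartheta-2$. Thus $u(r,s)$ has determinant $2\cos\vartheta-1<0$. The number of 2-dimensional irreducible summands of $\rho$ is $\nu$.
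\end{proof}

\subsection{The group $\Gamma$}

Let $R=\F_5[X^{\pm1},(1+X)^{-1}]$. Let generators $t_1,t_2$ of $\Z^2$ act on the additive group of $R$ by multiplication by $X$ and $1+X$. The group $R\rtimes\Z^2$ is finitely presented. Indeed, $\Z[X^{\pm1},(1+X)^{-1}]\rtimes\Z^2$ is finitely presented by \cite{Ba72}, and $R\rtimes\Z^2$ is its quotient by the normal closure of the single ring element $5$. Define
\[
\Gamma'=R\rtimes(\Z^2\times\langle s\rangle),\qquad\Gamma=C_{10}\rtimes\Gamma',
\]
where $s$ has order two and inverts both $R$ and $C_{10}$, while $R\rtimes\Z^2$ centralises $C_{10}$. The group $\Gamma'$ is finitely presented, since it contains $R\rtimes\Z^2$ with index two. For $f\in R$, we write $a_f$ for the corresponding element of $\Gamma$.

Let $Q=(C_5\times C_5)\rtimes\langle s\rangle$, where $s$ has order two and inverts the generators $r_1,r_2$ of $C_5\times C_5$. Put
\[
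U=u(r_1,s)\,u(r_2,s)\in\Z Q .
\]
By Lemma~\ref{lem:unit}~(a), this is a unit with self-conjugate class in $\Wh(Q)$. For the rest of the article, $M$ and $G$ are the manifold and group which Theorem~\ref{thm:realisation} provides for these choices.

\begin{lemma}\label{lem:homology}
Each $H_i(G;\Z_{(2)})$ is a finitely generated $\Z_{(2)}$-module.
\end{lemma}

\begin{proof}
The normal subgroup $\langle c^2\rangle\times R$ of $\Gamma$ is a directed union of finite 5-groups, so it has the $\Z_{(2)}$-homology of a point. Hence $\Gamma$ has the same $\Z_{(2)}$-homology as the quotient $C_2\times\Z^2\times C_2$. The group $G$ is obtained from $\Gamma$ by finitely many HNN extensions over finite groups, so the claim follows from the Mayer--Vietoris sequence.
\end{proof}

\subsection{The elements $x_n$}

For $n\geq1$, let $f_n=X^{n!}-1\in R$. Define $\varphi_n\colon Q\to\Gamma$ by
\[
\varphi_n(r_1)=c^2,\qquad\varphi_n(r_2)=c^2a_{f_n},\qquad\varphi_n(s)=s .
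\]
This is a homomorphism, since $\langle c^2\rangle\times R$ is abelian of exponent $5$ and is inverted by $s$. Put $x_n=(\varphi_n)_*[U]\in\Wh(G)$. For $\rho\in\cR(G)$, write $|\rho|$ for the order of the image of $\rho$.

\begin{proposition}\label{prop:signs}
Let $n\geq1$.
\begin{enumerate}[\normalfont(a)]
\item If $\rho\in\cR(G)$ and $|\rho|\leq n$, then $\sgn(\theta_*x_n)(\rho)=1$ for all $\theta\in\Aut(G)$.
\item There exists $\rho_n\in\cR(G)$ with $\sgn(x_n)(\rho_n)=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $|\rho\theta|=|\rho|$, it is enough to treat $\theta=\mathrm{id}$. We have $a_{f_n}=[t_1^{n!},a_1]$ and $\rho(t_1^{n!})=1$, so $\rho(a_{f_n})=1$. The two factors of $\varphi_n(U)$ therefore have the same image under $\rho$, and $\det\rho(x_n)$ is a square.

(b) Choose a finite field $\F_q$ of characteristic $5$ and an element $\mu\in\F_q\setminus\{0,-1\}$ with $\mu^{n!}\neq1$. Let $\Gamma$ act on the set $\F_q$ as follows. The element $c$ acts trivially, $a_f$ acts by translation by $f(\mu)$, and $t_1$, $t_2$, $s$ act by multiplication by $\mu$, $1+\mu$, $-1$. Let $\sigma$ be the resulting orthogonal representation on the real functions on $\F_q$ with sum zero. Its dimension $q-1$ is divisible by $4$.

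Let $\eta\colon\Gamma\to\mathrm{O}(2)$ send $c$ to the rotation through $2\pi/10$, send $s$ to a reflection, and be trivial on $R\rtimes\Z^2$. Define $\rho_n=\eta\otimes\sigma$, and extend it to $G$ by sending each $y_i$ to the identity. This representation has finite image and dimension $2(q-1)$. Its determinant is $(\det\eta)^{q-1}(\det\sigma)^2=1$. The elements $c^2$ and $c^5$ act as sums of nontrivial plane rotations, so $\rho_n\in\cR(G)$ by Theorem~\ref{thm:realisation}~(b).

We apply Lemma~\ref{lem:unit}~(b) to the two factors of $U$. Since $\Fix\rho_n(c^2)=0$, the first has $\nu=q-1$, which is even. Since $f_n(\mu)\neq0$, the element $a_{f_n}$ permutes $\F_q$ in $q/5$ cycles of length $5$. So each primitive fifth root of unity is an eigenvalue of $\sigma(a_{f_n})$ with multiplicity $q/5$. The eigenvalues of $\eta(c^2)$ are $e^{\pm2\pi i/5}$, and it follows that
\[
\dim\Fix\rho_n(c^2a_{f_n})=2q/5 .
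\]
Thus the second factor has $\nu=q-1-q/5$, which is odd. Hence $\det\rho_n(x_n)<0$.
\end{proof}

\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:products}}\label{s:proofs}

Define integers by $n_1=1$ and $n_{i+1}=|\rho_{n_i}|$. By the two parts of Proposition~\ref{prop:signs}, we have $n_{i+1}>n_i$. Let $(W_i;M,N_i)$ be the smooth $h$-cobordism which Theorem~\ref{thm:realisation}~(d) associates to $\varphi_{n_i}$. Its torsion is $\pm x_{n_i}$.

\begin{proposition}\label{prop:distinct}
For every $k\geq1$ there is an integer $i_k$ such that the manifolds $N_i\times\CP^{2k-2}$, for $i\geq i_k$, are pairwise not topologically $s$-cobordant.
\end{proposition}

\begin{proof}
Let $V$ be a positive filling of $M$. By Lemma~\ref{lem:formal}~(c), $V\times\CP^{2k-2}$ is a positive filling of $M\times\CP^{2k-2}$. By Proposition~\ref{prop:hcob}~(c), the torsion of $W_i\times\CP^{2k-2}$ is $\pm(2k-1)x_{n_i}$. This is an odd multiple of $x_{n_i}$, so its determinant in any representation in $\cR(G)$ has the same sign as that of $x_{n_i}$. By Lemma~\ref{lem:homology}, Theorem~\ref{thm:obstruction} applies.

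Since $\Phi_k$ is finite, we can choose $i_k$ so that each nontrivial element of $\Phi_k$ takes the value $-1$ on some $\rho$ with $|\rho|\leq n_{i_k}$. Suppose that $i_k\leq i<j$, and that $N_i\times\CP^{2k-2}$ and $N_j\times\CP^{2k-2}$ are $s$-cobordant. Then there is $\theta\in\Aut(G)$ with
\[
\phi:=\sgn(x_{n_i})\cdot\sgn(\theta_*x_{n_j})\in\Phi_k .
\]
By Proposition~\ref{prop:signs}~(a), we have $\phi(\rho)=1$ whenever $|\rho|\leq n_i$. So $\phi$ is trivial, by the choice of $i_k$.

Now evaluate $\phi$ on $\rho_{n_i}$. The first factor is $-1$ by Proposition~\ref{prop:signs}~(b). The second is $1$ by Proposition~\ref{prop:signs}~(a), because $|\rho_{n_i}|=n_{i+1}\leq n_j$. Hence $\phi(\rho_{n_i})=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M_i=N_{i_1+i}$. Part (b) is the case $k=1$ of Proposition~\ref{prop:distinct}. Each $x_n$ is self-conjugate, so by Proposition~\ref{prop:hcob}~(a) each $W_i$ induces a simple homotopy equivalence $N_i\to M$. The union $(-W_i)\cup_MW_j$ is a smooth $h$-cobordism between $N_i$ and $N_j$. The homotopy equivalence that it induces is the composition of one of these simple equivalences with a homotopy inverse of the other, and so it is simple. This proves (a).
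\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
(a) The statement about $S^2\times S^2$ is part of Theorem~\ref{thm:realisation}~(d). By Proposition~\ref{prop:hcob}~(c), the 6-dimensional $h$-cobordism $W_i\times S^1$ has trivial torsion, so it is a smooth product.

Let $x$ be the torsion of $W_i$. The torsion of $W_i\times S^2$ is $2x=x+\ol{x}$. Smooth $h$-cobordisms on the 6-manifold $M\times S^2$ exist with every torsion and are classified by it \cite[\S11]{Mi66}. By Proposition~\ref{prop:hcob}~(b), $W_i\times S^2$ is therefore diffeomorphic, relative to $M\times S^2$, to the double of an $h$-cobordism with torsion $x$. Hence $N_i\times S^2$ is diffeomorphic to $M\times S^2$.

(b) Taking products with $\CP^{2k-2}$ preserves smooth $h$-cobordisms and simple homotopy equivalences. Homeomorphic manifolds are topologically $s$-cobordant, so Proposition~\ref{prop:distinct} gives infinitely many homeomorphism types.
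\end{proof}

\end{document}
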